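# Tight bounds for stabbing queries with local updates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cost of local updates in pointer-based structures for stabbing queries. A local update replaces one of $n$ regions by a region of similar size and position. First, we show that polylogarithmic query time forces $\Omega(\log\log n)$ time per local update, even for disjoint intervals and even with amortization and randomization. This holds on a pointer machine with arbitrary operations, provided that each stored number combines a bounded number of inputs. Second, we match this bound for scenes of bounded density in every fixed dimension, which include fat convex regions of bounded ply. Our structure has linear size, handles queries, insertions and deletions in $O(\log n)$ time, and handles local updates in $O(\log\log n)$ time. It is deterministic, its bounds are worst-case, and it never rounds a real number.

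## 1 Introduction

A stabbing query asks which members of a set of regions contain a given point. For disjoint regions this is point location. A dynamic structure for such queries typically spends logarithmic time on an insertion, if only to find where the new region belongs. When the regions model moving objects or imprecise points, most changes are small and this place is almost known. It is natural to ask how much time that knowledge saves.

**Local updates.** Löffler, Simons and Strash [18] posed the following problem in every dimension $d$: store disjoint fat regions so that queries take $O(\log n)$ time and local updates take $o(\log n)$ time. They stated local update times of $O(1)$ for $d=1$ and $O(\log\log n)$ for $d=2$ on a pointer machine. Khramtcova and Löffler [16] obtained $O(\log n/\log\log n)$ for intervals of bounded *ply*, meaning that every point lies in $O(1)$ intervals. Van der Hoog and Löffler [14] stated the same bound for balls and cubes of bounded ply in $\mathbb R^d$, with approximate queries. Recently, de Berg, Conradi, van der Hoog and Rotenberg [5] pointed out that the dynamic compressed quadtrees behind these three results have not been established for arbitrary real input.

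We know of no earlier lower bound for local updates. The closest result is the $\Omega(\log\log n)$ bound of Mehlhorn, Näher and Alt [19] for union-split-find. It concerns the slowest operation, so it says nothing about updates when queries may take logarithmic time.

**Contribution.** We show that with logarithmic queries the optimal local update time is $\Theta(\log\log n)$ in every fixed dimension, in the model of Section 2.1.

The first part of the paper (Section 3) proves that query time $Q$ forces local update time $\Omega(\log(\log n/\log Q))$. The difficulty is that a query has enough time to reach the entire memory. We show instead that fast updates would let us compress a random number.

The second part (Sections 4–7) gives the matching structure. In Section 4 we cover the regions by the nodes of a tree of boxes. In Section 5 we select a sparse subset of these nodes, the *map*, in which nearby locations are a constant number of links apart. The difficulty here is that nodes added to create short paths may need further nodes themselves. We use a technique of van der Hoog, Khramtcova and Löffler [13]: nodes are added in layers, and the last layer needs no repair because a long chain of violations would use more than $d$ coordinate directions. In Section 6 we answer queries, and in Section 7 we obtain worst-case update times.

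**Implications.** The upper bound solves the problem of [18] for $d\ge3$, improves the update time of [14, 16] to $O(\log\log n)$, and makes the queries of [14] exact. The lower bound shows that the planar bound of [18] is optimal in our model, and that the constant bound stated there for $d=1$ is unattainable in it. Section 8 gives details.

## 2 Preliminaries.

Distances and diameters are measured in the maximum norm, and $\square(a,r)$ is the closed cube with center $a$ and side $2r$. Logarithms are binary. A *region* is a compact subset of $[0,1)^d$ with positive diameter. We assume that in constant time we can obtain its diameter, obtain one of its points (its *anchor*), and test it for intersection with a point or an axis-parallel box.

**Definition 1 (Local update [18]).** Regions $R$ and $R'$ are **$\rho$-similar** if $\operatorname{diam}(R\cup R')\le\rho\min\{\operatorname{diam}R,\operatorname{diam}R'\}$. A **local update** receives a pointer to a stored region $R$ (its *handle*) and a $\rho$-similar region $R'$, and replaces $R$ by $R'$.

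**Definition 2 (Density, see [4]).** A set of regions has **density** at most $\lambda$ if, for all $r>0$, every axis-parallel cube of side $r$ meets at most $\lambda$ regions of diameter at least $r$.

We treat $d$, $\rho$ and $\lambda$ as constants.

| Regions | Dimension | Queries | Local update | Reference |
|---|---|---|---|---|
| disjoint, fat | 2 | exact | $O(\log\log n)$ | [18] |
| intervals, bounded ply | 1 | exact | $O(\log n/\log\log n)$ | [16] |
| balls or cubes, bounded ply | any | approximate | $O(\log n/\log\log n)$ | [14] |
| disjoint balls | any | exact | $\Omega(\log\log n)$ | Theorem 7 |
| bounded density | any | exact | $O(\log\log n)$ | Theorem 21 |

*Table 1. Local update times for query time $O(\log n)$.*

### 2.1 The model.

Our pointer machine has $O(1)$ registers and a memory of records with $O(1)$ fields each. Every register or field has one of three types: a *pointer*, a *word* of $O(\log\log n)$ bits, or a *value*, such as a real number or a region.

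In one step the machine can create a record, read or write a field through a pointer, copy a register, test two pointers for equality, or branch on a word. It can also apply an *operation* to $O(1)$ words and values, which yields a word or a value. A randomized machine may draw random words, but must always answer correctly.

**Definition 3 (Bounded mixing).** Inputs and constants have **weight** one. The weight of a value produced by an operation is the total weight of the values among its operands, or one if there are none. A data structure has **bounded mixing** if all its values have weight $O(1)$.

The lower bound allows arbitrary operations, including floor, logarithms and bit manipulation. Some condition like Definition 3 is therefore necessary, since otherwise one value could hold the whole input. The definition permits counters, comparison-based search trees, and quadtree cells obtained by repeatedly subdividing the bounding box of $O(1)$ inputs.

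The upper bound has bounded mixing. It only adds, subtracts, halves and compares real numbers, and multiplies them by small integers.

### 2.2 Known tools.

**Fact 4 (Dynamic trees [1, 10]).** A forest of rooted trees of bounded degree can be stored in linear space so that the following take $O(\log k)$ worst-case time, where $k$ is the size of the trees involved:

- link or cut an edge, or find the root, the size or a centroid of a tree;
- change the constant-size label of a node, or compute an associative product of the labels along a downward path;
- given a constant-time predicate that holds exactly on a path starting at the root, find the last node of that path.

A centroid is a node whose removal leaves components with at most $k/2$ nodes. We need sizes and centroids only in trees whose size fits in a word.

**Fact 5 (File maintenance [21, 3]).** An ordered list of at most $M$ items can be kept in order in an array of $O(M)$ slots, with $O(\log^2M)$ worst-case time and moves per insertion.

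**Fact 6 (Nearest neighbors [11, 22]).** At most $M$ points can be stored in $M\log^{O(1)}M$ space so that insertions and nearest neighbor queries in the maximum norm take $\log^{O(1)}M$ worst-case time. The structure consists of range trees that compare coordinates and their pairwise sums and differences.

We run Facts 5 and 6 on our machine by replacing arrays with trees and integers with lists of bits. This costs a polylogarithmic factor in time and space.

## 3 The lower bound.

In this section we prove the following theorem.

**Theorem 7.** *Let $d\ge1$ and $\rho\ge4$. Suppose that a structure with bounded mixing stores $n$ disjoint balls in $\mathbb R^d$, performs local updates in time $U$, and decides in time $Q\ge2$ whether a point is covered. Then*
$$U=\Omega\left(\log\frac{\log n}{\log Q}\right).$$
*This holds for amortized expected times, with any amount of space and preprocessing. In particular, $U=\Omega(\log\log n)$ if $Q\le2^{(\log n)^{1-\varepsilon}}$ for a fixed $\varepsilon>0$.*

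### 3.1 The hard sequence.

We describe intervals. For $d>1$ we take the balls that have these intervals on the first axis as diameters. A fixed scaling and translation moves the instance into the unit cube. Let $n$ be large and put
$$\beta=\left\lceil\max\{\log Q,\sqrt{\log n}\}\right\rceil,\quad k=2^\beta,\quad m=k^2,\quad b=k^5,\quad L=\left\lfloor\frac{\log n}{5\beta}\right\rfloor .$$
We may assume that $L$ exceeds a large constant, since otherwise the theorem is trivial.

Initially we store the disjoint intervals $[4^{-x},2\cdot4^{-x}]$ for $0\le x<n$. A *key* is an integer $0\le x<b^L$, written with $L$ digits in base $b$. A *block of level $\ell$* consists of all keys with the same first $\ell$ digits. For $\ell<L$ it has $b$ *children* of level $\ell+1$. Let $e(V)$ be the largest key in a block $V$.

A **round** picks a level $\ell\in\{0,\dots,L-1\}$, a block $W$ of that level, and independent keys $x_1,\dots,x_m\in W$, all uniformly at random. If two keys lie in the same child of $W$, the round is empty. Otherwise it has three steps.

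1. For $i=1,\dots,m$, replace interval $x_i$ by $[-2\cdot4^{-x_i},-4^{-e(V_i)}]$, where $V_i$ is the child of $W$ containing $x_i$.
2. For $k$ independent uniform children $V$ of $W$, query the point $-4^{-e(V)}$.
3. Undo the $m$ replacements.

Every replacement is 4-similar, and the intervals stay disjoint. The query point of $V$ is covered exactly when $V$ contains one of the $x_i$.

**Lemma 8.** *From every memory state that represents the initial intervals, a round takes $\Omega(m\log L)$ expected steps.*

The lemma implies Theorem 7. In a long sequence of independent rounds the cost of preprocessing vanishes, and a round may use $2mU+kQ\le m(2U+1)$ steps on average. So $U=\Omega(\log L)$, and $\log L\ge\frac12\log(\log n/\log Q)-O(1)$.

### 3.2 Ownership.

Fix the memory state and the handles at the start of the round. Suppose that the round takes at most $mt$ expected steps, where $1\le t\le\log L$. We must show that $t=\Omega(\log L)$.

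An **experiment** makes the random choices of a round, and also picks $a\in\{1,\dots,m\}$ and $j\in\{1,\dots,k\}$ uniformly and independently. If the round is not empty, it runs the *trunk*, which consists of the $m$ replacements and the first $j-1$ queries. Then, for each child $V$ of $W$, it runs a *probe*: the query for $V$, on a separate copy of the state after the trunk. The trunk takes at most $mt$ expected steps. A random probe is distributed as the $j$th query, so all probes together take at most $b\cdot mt/k=bkt$ expected steps.

We give each pointer and value in the experiment a set of **owners**.

- The handle and the new region passed to replacement $i$ are owned by $i$.
- A field is *original* if it existed at the start of the round and has not been written since. A pointer or value read from an original field gets the owners of the pointer used for the access.
- Copying preserves owners. So does writing an item to a field and reading it back.
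- A value produced by an operation gets all owners of the operands.

Nothing else has an owner. In particular, words have none. A pointer has at most one owner, and the number of owners of a value is at most its weight. A step *involves* $i$ if $i$ owns one of its operands, including the pointer through which it accesses memory. By bounded mixing, each step involves at most $\kappa$ indices for some constant $\kappa$.

Put $h=\lceil8\kappa t\rceil=O(\log\log n)$. An experiment is **good** if:

1. its round is not empty;
2. at most $h$ steps of the trunk involve $a$;
3. at most $hb/k$ probes have a step that involves $a$;
4. it has at most $b^2$ steps in total.

Condition 1 fails with probability at most $m^2/b\le1/8$. The execution does not depend on $a$, so the counts in conditions 2 and 3 have expectations at most $\kappa t$ and $\kappa bkt/m=\kappa tb/k$. By Markov's inequality, each of conditions 2–4 fails with probability at most $1/8$. Hence an experiment is good with probability at least $1/2$.

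For a key $x$, let $\Gamma(x)$ be the set of records reachable from its handle along at most $h$ pointers in the initial memory. The *name* of such a record is the lexicographically first sequence of at most $h$ fields that leads to it. There are $K=2^{O(h)}$ possible names. In the trunk of a good experiment, every non-null pointer owned by $a$ points into $\Gamma(x_a)$.

The **transcript** of a good experiment has an entry for each trunk step that involves $a$. It records the outcome if the step produces a word or a test result. If the step reads a pointer from an original field, it records the name of the target, or that the pointer is null. This takes $O((\log\log n)^2)$ bits, which we pad to $\lfloor\beta/8\rfloor$ bits.

### 3.3 The proof.

*Proof of Lemma 8.* We encode a uniformly random key $x$ one digit at a time. Encoder and decoder know the initial memory and all handles, and they share random bits that are independent of $x$. They keep a common *table*, initially empty, that maps some names to their records in $\Gamma(x)$.

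Suppose that the decoder knows the first $\ell$ digits of $x$, and thus its block $W$ of level $\ell$. Consider the experiment on $W$ with $x_a=x$. All other choices, including $a$, $j$, the other keys and the coins of the machine, come from fresh shared bits. This has the distribution of an experiment conditioned on level $\ell$. So the number $G$ of levels with a good experiment satisfies $\mathbb E[G]\ge L/2$.

Given the transcript, the decoder can attempt to simulate a good experiment, keeping track of what $a$ owns. It replaces values owned by $a$ with blanks. It represents a pointer owned by $a$ by the true record if the name is in the table, and otherwise by a placeholder record for that name. The handle of $x$ has the empty name. The decoder stops each probe just before its first step that involves $a$.

A **leak** occurs when, in the trunk or in one of these shortened probes, a register holds a pointer that is not owned by $a$ and that points to a record of $\Gamma(x)$ missing from the table.

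Until the first leak, records of $\Gamma(x)$ missing from the table are accessed only through pointers owned by $a$. Their placeholders therefore receive exactly the writes that the true records receive. By induction on the steps, the decoder knows the control flow, all words in the registers, and all pointers and values in the registers that $a$ does not own. In particular it knows the pointer that causes the first leak. The encoder spends two bits to announce one of three cases.

**Case 1: The experiment is not good.** The encoder sends the digit, using $5\beta$ bits.

**Case 2: The experiment is good and has a leak.** The encoder sends the digit, the transcript, the step and register of the first leak, and the name of the leaked record. The step takes $10\beta$ bits, so the total is at most $16\beta$. Both sides add the record to the table. This case occurs at most $K$ times over all levels.

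**Case 3: The experiment is good and has no leak.** The encoder sends the transcript, and the decoder simulates the trunk and all shortened probes. Call a child $V$ a *candidate* if its probe involves $a$, or if its probe answers "covered" although $V$ contains no $x_i$ with $i\ne a$. The decoder can list the candidates. The child containing $x$ is among them, and no other child can satisfy the second condition. So there are at most $hk^4+1$ candidates, and the encoder sends the index of the right one. The total is at most $4.5\beta$ bits.

For fixed shared bits this code is prefix-free, so its expected length is at least the entropy $5\beta L$ of $x$. Its length is at most
$$(5\beta+2)L+11\beta K-\tfrac{\beta}{2}(G-K).$$
Taking expectations gives $\beta L/4\le2L+11.5\,\beta K$. Since $\beta\ge16$, we get $K\ge L/92$. As $K=2^{O(t)}$, it follows that $t=\Omega(\log L)$. ∎

## 4 Box trees.

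We now turn to the upper bound. In this section we build a substitute for a compressed quadtree that needs no rounding. The condition on facets below is a form of the stickiness used in [2, 6]. A related tree appears in [5].

**Definition 9 (Box tree).** A **box tree** is a rooted tree in which each node $x$ has a half-open axis-parallel box, also written $x$, and a **size** $|x|>0$. The root is $[0,1)^d$ and has size 1. We require:

1. Every side of $x$ has length between $|x|$ and $7|x|$.
2. If $x$ is a child of $y$, then $x\subseteq y$ and $|x|\le|y|/2$. Each facet of $x$ is at distance zero or at least $|x|$ from the corresponding facet of $y$.
3. A node $y$ with two or more children is a **grid node**. Its children are the parts into which some axis-parallel hyperplanes, the **cuts** of $y$, divide it. Each has size at least $|y|/14$.

Property 2 extends from children to all proper descendants. The degree is bounded, and the nodes containing a point form a path from the root. We can test ancestry in constant time by comparing boxes and sizes. We count a node among its own ancestors and descendants.

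**Observation 10.** *(i) For every constant $C$, only $O(1)$ nodes with size in $[r/C,Cr]$ meet a given cube of side $Cr$. (ii) In a scene of bounded density, a node $x$ meets $O(1)$ regions of diameter at least $|x|$.*

*Proof.* Nodes whose sizes differ by a factor less than two are disjoint, so (i) follows by comparing volumes. For (ii), cover $x$ by $7^d$ cubes of side $|x|$. ∎

### 4.1 Covering a cube.

To *search* for $(c,r)$ means to find the lowest node that contains the point $c$ and has size greater than $r$. All nodes other than the root are created by the following procedure, in which $a$ is the anchor of a current or former region.

**Lemma 11.** *For $0<r<1$, a procedure $\mathrm{Cover}(a,r)$ adds $O(1)$ nodes to the tree and returns $O(1)$ nodes with size in $(r/14,r]$. These meet $\square(a,r)$ and together cover $\square(a,r)\cap[0,1)^d$. It takes constant time, apart from $O(1)$ searches for pairs $(c,r)$ with $c\in\square(a,r)$. Each new node $x$ lies in $\square(a,112|x|)$ and stores $a$ as its anchor $a_x$. The procedure has bounded mixing and preserves lowest common ancestors.*

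*Proof.* Fix a point $c\in\square(a,r)\cap[0,1)^d$. We use two steps. Each acts on a node $y$ that contains $c$, has size greater than $r$, and has at most one child $x$.

**Shrinking.** We are given $w\le|y|/2$ and a nonempty set $Z\subseteq y$ of diameter at most $w$ within distance $O(w)$ of $a$. If $x$ exists, we require $x\subseteq Z$ and $2|x|\le w$. We insert a node of size $w$ below $y$ and above $x$.

In coordinate $i$, its lower side is the largest number in $a_i+w\mathbb Z$ that is at least $w$ below $Z$. If this number is not at least $w$ above the lower side of $y$, we use the lower side of $y$ instead. The upper side is symmetric. We find these numbers by trying $O(1)$ multiples of $w$.

The new box extends less than $3w$ beyond $Z$ in each direction. Each of its side lengths is at least $w$, since it includes a margin of $w$ or equals a side length of $y$. So property 1 holds. Each facet lies on a facet of $y$ or has distance at least $w$ from both that facet and $Z$. So property 2 holds as well.

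**Splitting.** If $x$ exists and $|x|>|y|/14$, let $z=x$. Otherwise create $z$ by shrinking with $w=|y|/2$ and $Z=x$, or with $Z=\{c\}$ if $y$ is a leaf.

In coordinate $i$, the node $z$ leaves at most two gaps in $y$, each of length at least $|z|$. We cut at the sides of $z$, and at all numbers of $a_i+|z|\mathbb Z$ that lie in a gap at distance at least $|z|$ from both its ends. The gaps fall into parts with lengths in $[|z|,3|z|)$. All resulting boxes become children of $y$ of size $|z|$. Definition 9 is preserved.

**Covering $c$.** Let $y$ be the result of the search for $(c,r)$. If $y$ has a child that contains $c$ and has size greater than $r/14$, we return that child. This always happens if $y$ is a grid node. Otherwise put
$$w=114\max\{r,\ |x|,\ \|a-a_x\|\},$$
or $w=114r$ if $y$ is a leaf. The set $Z=x\cup\{c\}$, or $Z=\{c\}$ for a leaf, has diameter at most $w$. If $w\le|y|/2$ we shrink around $Z$, and otherwise we split. Then we repeat. The next node $y$, if we have not finished, is a child of the current one.

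This loop has two stages. In the first, the child of $y$ is the original node $x$. In the second, $y$ is a leaf. Within a stage $w$ is fixed, and after the first step we have $|y|\le w$. We also always have $w=O(|y|)$, because $r<|y|$ and $\|a-a_x\|\le r+7|y|+112|x|$. Each step at least halves $|y|$, so there are $O(1)$ steps.

A node made by shrinking in the loop contains $c$ and has size at least $r$. A node made by splitting lies within distance $r+7|y|\le8|y|$ of $a$ and has size at least $|y|/14$. This gives the constant 112.

**Covering the cube.** We repeat the above with an uncovered point $c$ for as long as one exists. It suffices to try the points whose coordinates are lower limits of $\square(a,r)\cap[0,1)^d$ or sides of boxes already returned. The returned nodes are distinct, so Observation 10(i) bounds their number.

We only subdivide edges and add leaves, which preserves lowest common ancestors. In all our calls, $r$ comes from 1, a diameter, or the distance between two anchors by repeated halving and multiplication by small integers. The same then holds for every size. Each box coordinate is 0, 1, or an anchor coordinate plus a small multiple of a size. So all weights are bounded. ∎

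### 4.2 Pruning.

The root and the nodes in use by later sections are **pinned**. We remove other nodes by two rules.

- (a) An unpinned only child that has at most one child is spliced out.
- (b) If all children of a grid node, with at most one exception, are unpinned leaves, then these leaves are deleted.

Both rules preserve Definition 9 and the lowest common ancestors of the remaining nodes. We keep a list of the places where a rule applies. After each call of Cover, and after pinning the nodes we need, we apply rules until none applies or the tree is no larger than before the call. This takes $O(1)$ applications.

**Lemma 12.** *If at most $k$ nodes are pinned at any time, then the tree always has $O(k)$ nodes.*

*Proof.* It suffices to bound the size when no rule applies. A subtree without pinned nodes is then a single leaf, since otherwise a rule applies at its deepest internal node or at that node's child. By (b), every grid node has two children with pinned descendants. So there are fewer than $k$ grid nodes. By (a), every other node is pinned or is a child of a grid node. ∎

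## 5 A smooth map.

In this section we speed up the searches of Lemma 11. We fix a capacity $N$: there are at most $N$ regions at any time and at most $N\log N$ updates in total. Section 7 removes this assumption.

**Definition 13 (Map, zone, home).** The **map** $T$ is a set of pinned nodes that contains the root and is closed under lowest common ancestors. The **zone** of $t\in T$ is the set of nodes whose lowest ancestor in $T$ is $t$. For $c\in[0,1)^d$ and $0\le\sigma<1$, the **home** of $(c,\sigma)$ is the lowest map node that contains $c$ and has size greater than $\sigma$.

Ancestry makes $T$ a tree. Its degree is bounded, because each child of $t$ in the box tree is an ancestor of at most one child of $t$ in $T$. Each zone is also a tree. We store $T$ and all zones by Fact 4. The search for $(c,\sigma)$ ends in the zone of its home. We can always find that home in $O(\log N)$ time by searching $T$.

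Nodes never leave the map. To add a node $z$ from the zone of $t$, consider the child of $t$ in the box tree above $z$. If a map child $t'$ of $t$ lies below it, we first add the lowest common ancestor of $z$ and $t'$. We find this node by a search in the zone, and it subdivides an edge of $T$. Then $z$ becomes a leaf of $T$, unless it has just been added. Each new map node divides one zone in two.

### 5.1 Defining the layers.

Section 7 selects a sequence of at most $N$ non-root nodes, the **seeds**, which must enter the map. Let $P$ be the set of their anchors.

**Definition 14 (Layers).** A **request** $(p,r)$ calls $\mathrm{Cover}(p,r)$, and the returned nodes form its **collar**. Besides the root, the map has three layers.

1. The seeds.
2. The collars of the following requests. A seed $z$ issues $(a_z,|z|)$, and we count $z$ as a member of this collar. If $p=a_z$ is new in $P$, let $\delta_p$ be its distance to the nearest earlier point, or $\infty$ if there is none. The seed also issues $(p,2^j\delta_p)$ for all $0\le j\le\lceil\log(16N)\rceil$ with $2^j\delta_p<1$.
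3. The lowest common ancestors of nodes in the first two layers.

Two map nodes are **linked** if they are adjacent in $T$ or belong to a common collar.

Only seeds issue requests, so each seed adds $O(\log N)$ map nodes. We compute $\delta_p$ by Fact 6. A node $x$ in the collar of $(p,r)$ satisfies
$$r/14<|x|\le r\qquad\text{and}\qquad x\subseteq\square(p,112|x|).\tag{1}$$
By Observation 10(i), each map node is linked to $O(1)$ others. We store these links without duplicates.

The use of logarithmically many scales per point follows Har-Peled [12]. It gives every pair of points a request at its own scale.

**Lemma 15.** *Let $p,q\in P$ have distance $\Delta$ with $0<4\Delta<1$. Then there is a request $(p^*,r)$ with $2\Delta<r\le4\Delta$ and $\|p^*-p\|\le\frac54\Delta$.*

*Proof.* Starting at $p$, move to the nearest earlier point for as long as it is closer than $\Delta/(4N)$. We stop at a point $p'$ within distance $\Delta/4$ of $p$ with $\delta_{p'}\ge\Delta/(4N)$. Obtain $q'$ from $q$ in the same way. Then $p'\ne q'$. The later of the two, $p^*$, has $\Delta/(4N)\le\delta_{p^*}\le\frac32\Delta$. So one of its requests has a radius in $(2\Delta,4\Delta]$. ∎

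### 5.2 The last layer needs no collars.

**Lemma 16.** *Let $\tau\ge1$ be a constant, let $0<\sigma,\sigma'<1$, and suppose that*
$$\mu:=\max\{\sigma,\sigma',\|c-c'\|\}\le\tau\min\{\sigma,\sigma'\}.$$
*Then the homes of $(c,\sigma)$ and $(c',\sigma')$ are $O(1)$ links apart.*

*Proof.* We may assume that $P$ is not empty. Call a request $(p,r)$ *enclosing* if $r\ge\max\{14\mu,\|p-c\|+\mu\}$. Its collar has a node containing $c$ and a node containing $c'$, both of size greater than $\mu$. These nodes are ancestors of the two homes, and they are equal or linked.

Let $r^*$ be the smallest radius of an enclosing request. If there is none, put $r^*=1$ and use the root in place of both nodes. It remains to bound the number of non-root map nodes $y$ with $\mu/\tau<|y|\le r^*$ that contain $c$, and the number that contain $c'$. Fix one of these two sets. Its nodes lie on a path.

**An empty range of distances.** Let $p_0\in P$ be nearest to $c$, and put $\nu=\max\{\mu,\|p_0-c\|\}$. We claim that every $p\in P$ satisfies
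$$\|p-c\|\le15\nu\qquad\text{or}\qquad\|p-c\|\ge r^*/8.\tag{2}$$
Suppose that $\|p-c\|>15\nu$. Then $\Delta=\|p-p_0\|$ satisfies $14\nu<\Delta\le2\|p-c\|$. If $4\Delta\ge1$, then $r^*\le4\Delta$. Otherwise Lemma 15 gives a request with radius in $(2\Delta,4\Delta]$ and center within distance $\frac54\Delta+\nu$ of $c$. This request is enclosing, so again $r^*\le4\Delta$. This proves (2).

**The two ends of the path.** Each of our nodes $y$ is the lowest common ancestor of two collar nodes, which may coincide. Let $(p,r)$ be the request of either one, and put $\eta=119+\tau$. By (1),
$$r<14|y|\qquad\text{and}\qquad\|p-c\|\le112|y|+7|y|+\mu\le\eta|y|.$$
In particular, $|y|\ge\nu/\eta$. Sizes at least halve along a path. So only $O(1)$ of our nodes have $|y|\le56000\nu$ or $|y|\ge r^*/(8\eta)$.

**The middle of the path.** Let $y$ be one of the remaining nodes. Then $\|p-c\|<r^*/8$, so (2) gives $\|p-c\|\le15\nu$. Also $r<r^*$, so the request is not enclosing and $r<16\nu$. By (1), both collar nodes lie in $Z=\square(c,2000\nu)$ and are smaller than $y$. Hence $y$ is a grid node with a cut that separates them, and this cut meets $Z$.

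Suppose that two remaining nodes, $y$ above $y'$, have parallel cuts $H$ and $H'$ that meet $Z$. The box $y'$ lies on one side of $H$. The cut $H'$ has distance at least $|y'|/14$ from both facets of $y'$ parallel to it. So $H$ and $H'$ are more than $4000\nu$ apart, a contradiction. Each remaining node therefore uses its own coordinate direction, and there are at most $d$ of them. ∎

We can test in constant time whether a map node is the home of $(c',\sigma')$, by inspecting it and its map children. So, given one home in Lemma 16, a breadth-first search finds the other in constant time.

## 6 Stabbing queries.

In this section we attach the regions to the tree. For a region $R$ with anchor $a$, we call $\mathrm{Cover}(a,\operatorname{diam}R)$. The returned nodes that meet $R$ are the **pieces** of $R$, and we pin them. They cover $R$ and have size at most $\operatorname{diam}R$.

### 6.1 Inside a zone.

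The *summary* of a downward path consists of its last node $y$ and the regions that have a piece on the path and meet $y$. It has constant size by Observation 10(ii). To concatenate two paths, we keep the regions of the upper summary that meet the last node of the lower path, and add the lower summary. This product is associative, so Fact 4 gives the summary of any downward path in a zone.

Let $t$ be a non-root map node. A region $R$ **enters** $t$ if it meets $t$ and has a piece above $t$ in the zone of the map parent of $t$. We then call $(R,t)$ an **entry**. One path summary yields all entries of $t$. Each region has $O(1)$ entries, and every entry satisfies $|t|\le\operatorname{diam}R$.

For a query point $q$, let $t_q$ be the home of $(q,0)$. A region $R$ containing $q$ has a piece containing $q$. If this piece is in the zone of $t_q$, then $R$ is in the summary of the path from $t_q$ to the lowest node containing $q$. Otherwise $R$ enters an ancestor of $t_q$ in $T$. It remains to find regions of the second kind.

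### 6.2 Across zones.

We use an interval tree [8] on the Euler tour of $T$, with a binary search over its levels as in [9]. Let $M\le N$ bound the size of $T$. Each map node $t$ has an opening token $t^-$ and a closing token $t^+$ in the tour. Adding a leaf or subdividing an edge inserts two tokens and preserves the order of the others.

We keep the tokens in an array by Fact 5. Over its slots we build a fixed complete binary tree, whose nodes we call *vertices*. The **apex** of $t$ is the lowest common ancestor of its two slots. Map nodes with the same apex lie on a path of $T$.

For each vertex $v$ and each proper descendant $u$ of $v$, we store $\operatorname{low}(u,v)$. This is the lowest map node that has apex $v$ and a token under $u$, if there is one.

Let $(R,t)$ be an entry, and let $v$ be the apex of $t$. For each token of $t$, let $u$ run from its slot up to a child of $v$. The nodes $\operatorname{low}(u,v)$ start at $t$ and descend in $T$. We **place** the entry at the first $u$ for which $R$ misses $\operatorname{low}(u,v)$, or at $v$ if there is no such $u$. So each entry is placed at most twice.

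For every slot and every proper ancestor $v$ of it, we prepare a balanced search tree over the records $(u,v)$ on the path between them. These trees never change and take $O(M\log^2M)$ space. Each map node points to the two trees that it needs. We can therefore place an entry in $O(\log\log N)$ time.

**Lemma 17.** *(i) If $(R,t)$ is an entry, $q\in R$, and $t$ is an ancestor of $t_q$, then the entry is placed at an ancestor of the slot of $t_q^-$. (ii) Every vertex holds $O(1)$ entries.*

*Proof.* (i) The token $t_q^-$ lies between $t^-$ and $t^+$, so it is under the apex $v$ of $t$. Suppose that it is under the left child of $v$. The other case is symmetric. If the rule for $t^-$ places the entry at $v$, we are done. Otherwise it places the entry at some $u$, and $R$ misses $y=\operatorname{low}(u,v)$. Then $t_q$ is not a descendant of $y$. Since $y^+$ is under the right child of $v$, we have $t^-\le t_q^-<y^-$. Both $t^-$ and $y^-$ are under $u$, so $t_q^-$ is too.

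(ii) An entry placed at its apex $v$ has a region that meets the lowest map node with apex $v$. This node has size at most $|t|\le\operatorname{diam}R$, so Observation 10(ii) bounds the number of these entries.

Next, suppose that the rule for $t^-$ places $(R,t)$ at $u\ne v$. Since $R$ meets $t$, the vertex $u$ is not a slot. Let $u'$ be its child above $t^-$. Then $R$ meets $y'=\operatorname{low}(u',v)$ and misses $y=\operatorname{low}(u,v)$. The token $y^-$ comes after $y'^-$ and is not under $u'$. So $u'$ is the left child of $u$, and $y^-$ is under the right child $u''$.

The node $y'$ opens before all slots of $u''$ and closes after them. It is the lowest map node that does so. Indeed, a lower one would open under $u'$ and lie between $y'$ and $y$ in $T$. It would then have apex $v$, contradicting the definition of $y'$.

Thus $y'$ depends only on $u$. Since $R$ meets $y'$ and $|y'|\le\operatorname{diam}R$, Observation 10(ii) applies again. Closing tokens are symmetric. ∎

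A query tests the regions in one path summary and in all entries above the slot of $t_q^-$. By Lemma 17 it finds every region containing $q$ in $O(\log N)$ time.

**Lemma 18.** *After a node is added to $T$, all entries and placements can be restored in $\log^{O(1)}N$ time.*

*Proof.* By Fact 5, $O(\log^2N)$ map nodes have a token inserted or moved. Call a vertex *touched* if it is an ancestor of an old or new slot of either token of such a node. There are $O(\log^3N)$ touched vertices. The record $\operatorname{low}(u,v)$ can change only if $u$ is touched. We recompute these records bottom-up, after updating the apexes and search tree pointers of the affected map nodes.

Suppose that $(R,t)$ is placed at an untouched vertex. Then neither token of $t$ has moved, and no record $\operatorname{low}(u,\cdot)$ with $u$ at or below that vertex has changed. So the placement is still correct. We remove all entries at touched vertices and place them again. There are $O(\log^3N)$ of them by Lemma 17.

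Finally, the set of entering regions changes only for the new map node and its map child, if it has one. We recompute these sets from path summaries. ∎

## 7 Dynamic maintenance.

In this section we keep the zones small and then obtain worst-case bounds.

### 7.1 Updates and zones.

To insert a region, we create its pieces and find the necessary homes by searching $T$. To delete a region, we release its pieces. In both cases we recompute the entries of the map children of $t$, for each $t$ whose zone gains or loses a piece.

To replace $R$ by a $\rho$-similar region $R'$, we first take a piece $x$ of $R$ and find the root of its zone. This is the home of $(c,|x|/2)$ for any $c\in x$. We then delete $R$ and insert $R'$. Each search during this insertion is for a pair $(c',\operatorname{diam}R')$ with $c'$ within distance $\operatorname{diam}R'$ of $R'$. So Lemma 16 applies with $\tau=O(\rho)$ and gives each home in constant time. A local update thus consists of $O(1)$ operations on zones and $O(1)$ placements.

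Let $s=\Theta(\log^\gamma N)$ be even, where $\gamma$ is a large constant. A *phase* consists of a **maintenance step** followed by $s$ updates. The maintenance step takes a largest zone and finds a centroid. The centroid and its children become seeds, unless they are already in the map. We add these seeds to the map first, and then execute their requests. We find a largest zone through a balanced search tree on the distinct zone sizes.

Periodically dividing the largest part is the strategy of Levcopoulos and Overmars [17] and of Dietz and Sleator [7].

**Lemma 19.** *Every zone always has $O(s\log N)$ nodes.*

*Proof.* Choose $S=\Theta(s)$ such that a phase creates at most $S/4$ nodes. Let $\varphi(w)=e^{w/S}-1$, and let $\Phi$ be the sum of $\varphi$ over all zone sizes. The function $\varphi$ is increasing and convex, and $\varphi(0)=0$. So dividing a zone or removing a node never increases $\Phi$.

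Let $W$ be the largest zone size at the start of a phase, and put $E=e^{W/S}$. During the phase no zone exceeds $W+S/4$ nodes. Each new node adds at most $e^{1/4}E/S$ to $\Phi$, for a total of at most $E/2$. If $W=1$, this is at most 1.

If $W\ge2$, the seeds divide the largest zone into parts with at most $W/2$ nodes. By convexity, these parts contribute at most $2\varphi(W/2)$. The change of $\Phi$ over the phase is then at most
$$E/2-(E-1)+2(\sqrt E-1)=1-\tfrac12(\sqrt E-2)^2\le1.$$
There are $O(N)$ phases, so $\Phi=O(N)$ at the start of each. Hence $W=O(S\log N)$. ∎

**Lemma 20.** *The structure with capacity $N$ uses $O(N)$ space and initialization time. Queries and insertions take $O(\log N)$ time. Deletions and local updates take $O(\log\log N)$ time. A maintenance step takes $O(s)$ time.*

*Proof.* By Lemma 19, an operation on zones takes $O(\log\log N)$ time. This gives the bounds for updates.

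A maintenance step adds $O(1)$ seeds and $O(\log N)$ map nodes. It finds homes by searching $T$, so it does not rely on Lemma 16. By Facts 4–6 and Lemma 18 it takes polylogarithmic time, with an exponent independent of $\gamma$. This is $O(s)$ for large $\gamma$.

There are $O(N\log N/s)$ seeds in total, so we can take $M=O(N\log^2N/s)$. All structures on $T$ and $P$ need $M\log^{O(1)}N$ space and initialization time, which is $O(N)$ for large $\gamma$. Lemma 12 bounds the box tree and the zones. ∎

### 7.2 Worst-case bounds.

**Theorem 21.** *Fix $d$, $\lambda$ and $\rho$. A set of $n$ regions in $[0,1)^d$ whose density is always at most $\lambda$ can be maintained in $O(n)$ space with the following worst-case times:*

- *$O(\log n)$ to report all regions containing a query point;*
- *$O(\log n)$ to insert or delete a region;*
- *$O(\log\log n)$ for a local update.*

*The structure is deterministic, has bounded mixing, and runs on a pointer machine without rounding.*

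*Proof.* We first spread out the maintenance steps. We run two copies of the structure whose phases are offset by $s/2$ updates. Shortening the first phase of one copy does not affect Lemma 19. Each copy works through a queue of updates.

When an update arrives, we append it to both queues. Each copy then runs for the worst-case cost of that update, plus a constant number of further steps. We choose the constant so that the further steps of fewer than $s/2$ updates pay for one maintenance step. Each copy therefore catches up before the other starts its next maintenance step. At all times one copy is current, and it answers the queries.

We remove the capacity by global rebuilding [20]. An *epoch* that starts with $n$ regions ends after $n/4$ insertions and deletions or after $n\log n$ local updates, whichever comes first. During the epoch we build a successor with capacity $N=Cn$, for a large constant $C$.

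The first $n/8$ updates each perform $O(1)$ steps of its initialization. We then copy $C$ regions into it per insertion or deletion, and $C$ regions per $\log n$ local updates. In the latter case the work is spread evenly over those updates. Updates of regions already copied are forwarded through a queue as above.

This adds $O(\log n)$ time to an insertion or deletion and $O(\log\log n)$ time to a local update. The successor is current by the end of the epoch and serves during the next one. Over both epochs it holds at most $2n$ regions and receives $O(n\log n)$ updates, which is within its capacity. While $n$ is below a constant, we use a plain list. ∎

## 8 Applications.

In this section we relate our theorems to earlier work.

**Fat regions of bounded ply.** A convex region is *fat* if it contains a ball whose radius is at least a fixed fraction of its diameter.

**Corollary 22.** *Fix $d\ge1$ and $\rho\ge4$. For fat convex regions of bounded ply in $[0,1)^d$ and query time $O(\log n)$, the optimal local update time on a pointer machine with bounded mixing is $\Theta(\log\log n)$.*

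*Proof.* Suppose that a region of diameter at least $r$ meets a cube of side $r$. Scale the region down to diameter $r$ about a common point. By convexity, the original region contains a ball of radius $\Omega(r)$ within distance $r$ of the cube. Comparing volumes shows that bounded ply implies bounded density. Now apply Theorems 7 and 21. ∎

This covers the regions of [14, 16], and more generally moving objects and imprecise points whose regions have bounded density. The upper bound does not use the dynamic compressed quadtrees questioned in [5].

**Intervals.** Theorem 7 excludes the constant local update time stated for disjoint intervals in [18], for every structure with bounded mixing. The approach in [18] uses no further search structure once it has found the quadtree leaf of the query point. In the instance of Section 3.1, arbitrarily many leaves can lie between that leaf and the one that stores the answer.

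**Union-split-find.** Here we mark and unmark items in a fixed list of length $n$, and ask for the last marked item at or before a given item. The bound of [19] persists for the updates alone, even if queries are much slower.

**Corollary 23.** *Fix $\varepsilon>0$. On a pointer machine with bounded mixing, union-split-find with query time $2^{(\log n)^{1-\varepsilon}}$ needs $\Omega(\log\log n)$ amortized expected time per update.*

*Proof.* Lemma 8 uses correctness only on the rounds of Section 3.1. We serve these rounds with one list item per interval. An item stores its interval and is marked while that interval is on the negative axis. For the query point $-4^{-e}$, we find item $e$ in a static search tree in $O(\log n)$ time. We then test the interval of the last marked item at or before $e$. ∎

**Other models.** Our lower bound uses exponential spread. It does not cover random access or values of unbounded weight. For comparison, Iacono and Langerman [15] obtain constant update time on a RAM for disjoint fat boxes on an integer grid, with query time logarithmic in the grid size. We leave open whether random access allows constant-time local updates and $O(\log n)$ queries for arbitrary real input.
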